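\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\Inv}{\mathop{\rm Inv}\nolimits}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}
\newtheorem{note}{Note}
}

\begin{document}

\begin{flushleft}
\LARGE \bf Invariants of Strictly Triangular Lie Algebras
\\ by Splitting along the Antidiagonal
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A short proof is given that the $[n/2]$ corner minors form a basis of invariants
(`generalized Casimir operators') of the Lie algebra of strictly upper triangular
$n\times n$ matrices over the real or complex field.
Its tools are ordinary Gaussian elimination and the splitting of one unipotent matrix
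along the antidiagonal.
Unlike the proof in [{\it J.\,Phys.\,A: Math.\,Theor.}, 2007, V.40, 113; math-ph/0606045],
it does not require the rank of the coadjoint representation.
Every invariant is expressed through the minors by a single formula,
which holds on the whole dual space for continuous, smooth and polynomial invariants alike.
\end{abstract}

\section{Introduction}

The invariants of the Lie algebra $\mathfrak t_0(n)$ of strictly upper triangular matrices
have a long history.
Dixmier~\cite{Dixmier1959} found that the center of its enveloping algebra is generated by
corner minors, and Kirillov~\cite{Kirillov1962} used the same minors to describe the regular
coadjoint orbits (see also \cite[Theorem~3.1]{IgnatevPanov}).

There are several proofs that the minors form a functional basis of all invariants.
Their invariance is easy to see, and the work lies in showing that no invariant is missing.
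Tremblay and Winternitz~\cite{TW2001} eliminated variables from a system of partial
differential equations.
Boyko, Patera and Popovych \cite[Theorem~1]{BPP2007a} bounded the rank of the coadjoint
representation by arranging a Jacobian matrix of lifted invariants in block triangular form.
Later they solved instead four families of normalization equations~\cite{BPP2007b}.
Kostant~\cite{Kostant2012} treated the nilradical of any Borel subalgebra.
His computation of the stabilizer of an antidiagonal matrix is brief for $\mathfrak t_0(n)$.
Combined with the general rank formula, however, it gives only the number of invariants and
their local dependence on the minors.
His global result, which concerns polynomials, uses in addition an open orbit of the Borel
subgroup, weights and prime factorization.

The purpose of this paper is to prove Theorem~1 of~\cite{BPP2007a} by matrix algebra alone.
The obstacle to a direct reduction is that conjugation ties each row operation to a column
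operation. We ignore the tie and reduce a generic matrix by independent row and column
operations. A one-line identity, formula~\eqref{EqKey}, then shows that the result is
conjugate to the original matrix after all.

The main advantage of this argument is that it needs no differential equations,
normalization equations, dimensions of orbits or cases depending on the parity of~$n$.
It also gives the theorem in global form, with singular orbits included,
so that Dixmier's theorem follows at once.

Several ideas are borrowed.
Invariance of the minors is checked as in \cite[Lemma~2]{BPP2007a},
and the antidiagonal normal form is that of \cite{Kirillov1962,BPP2007b,Kostant2012}.
Orbits of independent left and right multiplications underlie the theory of basic characters
begun by Andr\'e~\cite{Andre1995}.
Over finite fields, Diaconis and Isaacs~\cite{DI2008} determined when such an orbit is a single
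coadjoint orbit (see \cite[Section~2]{Marberg}), and Lemma~\ref{LemmaSplit} below is an explicit
instance of this phenomenon.
Recovering invariants from their values on matrices of companion type is the method of Kostant,
or Weierstrass, sections \cite{Kostant1963,FMJ}.
Our contribution is the short proof obtained by joining these ideas through~\eqref{EqKey}.

Definitions and notations are fixed in Sections~\ref{SecPrelim} and~\ref{SecNotations}.
Section~\ref{SecExample} shows the splitting for $n=4$.
The complete proof is in Section~\ref{SecMain}.

\section{Preliminaries}\label{SecPrelim}

Let $\mathfrak g$ be the Lie algebra of a connected Lie group~$G$ over
$\mathbb F=\mathbb R$ or~$\mathbb C$.
The coadjoint action on~$\mathfrak g^*$ is given by
$\langle\Ad^*_gx,u\rangle=\langle x,\Ad_{g^{-1}}u\rangle$.
Its \emph{invariants} are the smooth functions on~$\mathfrak g^*$ that are constant on orbits.
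Functionally independent invariants make up a \emph{basis} of $\Inv(\Ad^*_G)$
if each invariant is a function of them in exactly one way.

The \emph{symmetrization} $\Sym$ replaces the coordinates on~$\mathfrak g^*$ by the
corresponding basis elements of~$\mathfrak g$ and averages each monomial over all orders of its
factors. It is a linear bijection from the polynomial invariants onto the center of the
enveloping algebra $U(\mathfrak g)$, i.e., onto the \emph{Casimir operators}
\cite[Section~2.4]{DixmierBook}.
As in~\cite{BPP2007a}, a basis of $\Inv(\mathfrak g)$ means the symmetrization of a basis of
$\Inv(\Ad^*_G)$.

\section{Notations}\label{SecNotations}

Throughout, $n\geqslant2$, $m=[n/2]$ and $\bar k=n+1-k$.
We write $E$ for the identity $n\times n$ matrix, $E_{ij}$ for the matrix units
and $T_0(n)$ for the group of unipotent upper triangular matrices.
Its Lie algebra $\mathfrak t_0(n)$ has the basis $e_{ij}$, $i<j$, represented by the~$E_{ij}$.

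The relation $X\equiv X'$ means that $X-X'$ is upper triangular, with any diagonal.
The pairing $\langle X,Y\rangle=\tr(XY)$ identifies $\mathfrak t_0^*(n)$ with the space of all
$n\times n$ matrices $X=(x_{ij})$ taken modulo~$\equiv$.
The coordinate corresponding to $e_{ij}$ is~$x_{ji}$.
Since $\tr(XB^{-1}YB)=\tr(BXB^{-1}Y)$, we have $\Ad^*_BX\equiv BXB^{-1}$.

The relation $X\sim X'$ means that $X$ and $X'$ represent points of the same coadjoint orbit.
In particular, $BX\sim XB$ for every matrix $X$ and every $B\in T_0(n)$.

The lower left corner minors, with rows read from the bottom up, are
\[
\Delta_k(X)=\det(x_{n+1-i,\,j})_{i,j=1}^k,\quad k=1,\dots,m,\qquad
\Delta=(\Delta_1,\dots,\Delta_m),\qquad \Delta_0=1.
\]
They contain only entries below the main diagonal, so they are nonzero polynomials on
$\mathfrak t_0^*(n)$. Hence the set $\Omega$ on which none of them vanishes is open and dense.

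\section{Illustrative example}\label{SecExample}

Let $n=4$ and $A=a_1E_{41}+a_2E_{32}$.
Cut a matrix $W=(w_{ij})\in T_0(4)$ just below the antidiagonal:
\[
W=E+P+Q,\qquad
P=\begin{pmatrix}0&w_{12}&w_{13}&w_{14}\\0&0&w_{23}&0\\0&0&0&0\\0&0&0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0&0&0\\0&0&0&w_{24}\\0&0&0&w_{34}\\0&0&0&0\end{pmatrix}.
\]
Then $QP=0$, so that $W=(E+Q)(E+P)$. Moreover, the products
\[
PA=a_1w_{14}E_{11}+a_2w_{13}E_{12}+a_2w_{23}E_{22},\qquad AQ=a_2w_{24}E_{34}
\]
are upper triangular. Thus, in $\mathfrak t_0^*(4)$, one factor of $W$ fixes $A$ from the left
and the other fixes it from the right. Moving $E+Q$ to the right of $A$ by conjugation gives
$WA\sim A$.

\section{Nilpotent algebra of strictly upper triangular matrices}\label{SecMain}

Left multiplication by an element of $T_0(n)$ adds to each row a combination of the rows below it.
Right multiplication adds to each column a combination of the columns to its left.
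Neither changes a lower left minor:
\begin{equation}\label{EqInvariance}
\Delta(UXV)=\Delta(X),\qquad U,V\in T_0(n).
\end{equation}
In particular, $\Delta_1$, \dots, $\Delta_m$ are invariants.

\begin{lemma}\label{LemmaGauss}
If $X\in\Omega$, then $X\equiv UAV$ for some $U,V\in T_0(n)$, where
\[
A=\sum_{k=1}^m a_kE_{\bar kk},\qquad a_k=\frac{\Delta_k(X)}{\Delta_{k-1}(X)}.
\]
\end{lemma}

\begin{proof}
This is Gaussian elimination from the lower left corner.
For $k=1,\dots,m$ in turn, use the current entry $a_k$ in position $(\bar k,k)$ to clear the
entries above it and to its right.
When step~$k$ begins, the matrix defining $\Delta_k$ is $\diag(a_1,\dots,a_k)$.
Hence $a_1\cdots a_k=\Delta_k(X)\ne0$ by~\eqref{EqInvariance}, and the pivot is nonzero and has the
stated value.
At the end, any nonzero entry other than a pivot has a position $(i,j)$ with
$i\leqslant n-m\leqslant m+1\leqslant j$, so the resulting matrix is $\equiv A$.
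Undoing the operations, which preserve~$\equiv$, gives $X\equiv UAV$.
\end{proof}

\begin{lemma}\label{LemmaSplit}
If $A$ is a linear combination of the matrices $E_{\bar kk}$, then $UAV\sim A$ for all
$U,V\in T_0(n)$.
\end{lemma}

\begin{proof}
Write $VU=E+P+Q$, where $P$ collects the entries of $VU-E$ in positions $(i,j)$ with
$i+j\leqslant n+1$, and $Q$ those with $i+j>n+1$.
Then $QP=0$, because $i+j>n+1\geqslant j+k$ is impossible for $i<j<k$.
Further, $E_{ij}A$ is a multiple of $E_{i,\,n+1-j}$, and $AE_{ij}$ is a multiple of
$E_{n+1-i,\,j}$. Hence $PA$, $AQ$ and $PAQ$ are upper triangular, and
\begin{equation}\label{EqKey}
UAV\ \sim\ VUA\ =\ (E+Q)(E+P)A\ \sim\ (E+P)A(E+Q)\ \equiv\ A.
\end{equation}
This proves the lemma.
\end{proof}

\begin{lemma}\label{LemmaSection}
For every $c=(c_1,\dots,c_m)\in\mathbb F^m$ we have $\Delta(S(c))=c$, where
\[
S(c)=\sum_{k=1}^m c_kE_{nk}-\sum_{k=1}^{m-1}E_{n-k,\,k}.
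\]
\end{lemma}

\begin{proof}
The matrix defining $\Delta_k(S(c))$ has the first row $(c_1,\dots,c_k)$, the entries $-1$ just
below the diagonal, and zeros elsewhere. Expansion along its last column gives
$(-1)^{k+1}c_k(-1)^{k-1}=c_k$.
\end{proof}

\begin{theorem}\label{TheoremMain}
The minors $\Delta_1$, \dots, $\Delta_m$ are a basis of $\Inv(\Ad^*_{T_0(n)})$, and every
invariant~$F$ satisfies
\begin{equation}\label{EqFormula}
F(X)=F\bigl(S(\Delta(X))\bigr)\quad\mbox{for all}\quad X\in\mathfrak t_0^*(n).
\end{equation}
Consequently, the Casimir operators
\[
C_k=\det(e_{ij})^{i=1,\dots,k}_{j=n-k+1,\dots,n},\qquad k=1,\dots,\left[\frac n2\right],
\]
are a basis of $\Inv(\mathfrak t_0(n))$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{LemmaGauss} and~\ref{LemmaSplit}, the orbit of a point $X\in\Omega$ is determined
by~$\Delta(X)$. By Lemma~\ref{LemmaSection}, it therefore contains $S(\Delta(X))$.
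This gives~\eqref{EqFormula} on~$\Omega$, and then everywhere by continuity.
Thus $F=f\circ\Delta$ with $f=F\circ S$, and $f$ is unique because $\Delta$ is onto.

The derivative $\partial\Delta_k/\partial x_{\bar ll}$ equals $0$ for $l>k$ and $\Delta_{k-1}$
for $l=k$. Hence the differentials of the minors are linearly independent at every point
of~$\Omega$.

Finally, the coordinates occurring in~$\Delta$ correspond to elements $e_{ij}$ with
$i\leqslant m<j$. These elements commute pairwise, so $\Sym\Delta_k=\pm C_k$.
\end{proof}

\begin{note}
The proof of~\eqref{EqFormula} uses only continuity and invariance of~$F$.
Since $S$ is affine, the function $f=F\circ S$ is continuous, smooth, analytic or polynomial
whenever $F$ is.
Symmetrization is multiplicative on polynomials in~$\Delta$, as the elements involved commute.
The polynomial case therefore says that the center of $U(\mathfrak t_0(n))$ is the polynomial
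algebra $\mathbb F[C_1,\dots,C_m]$, which is the theorem of Dixmier~\cite{Dixmier1959}.
\end{note}

\begin{note}
The orbits in $\Omega$ are exactly the level sets of the submersion $\Delta|_\Omega$.
Hence the rank of the coadjoint representation is $n(n-1)/2-[n/2]$,
the value found in \cite[Section~8]{BPP2007a}.
For the same reason, an invariant defined only near a point of~$\Omega$
is locally a function of the minors.
\end{note}

\section{Concluding remarks}

The corner minors are evidently invariant under the two-sided action of $T_0(n)\times T_0(n)$,
and Gaussian elimination shows that they separate its generic orbits.
The content of Theorem~\ref{TheoremMain} is that restricting this action to conjugation creates
no new invariants. Identity~\eqref{EqKey} gives the reason: $T_0(n)$ is the product of the right
and left stabilizers of an antidiagonal point of $\mathfrak t_0^*(n)$.

The proof is constructive. The matrix $B=(E+P)U^{-1}$ satisfies $BXB^{-1}\equiv A$,
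so it is a solution of the normalization equations of~\cite{BPP2007b}.
The three lemmas hold over an arbitrary field.

\end{document}
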